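# Polynomial-Time Synthesis of Transductions over All Ordered Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic $\mathcal L_T$ of Dartois, Filiot and Lhote specifies relations between input and output words by means of origins. They proved that every specification is realised by an MSO-transducer, through a construction of non-elementary size. We show that such a transducer can be computed in *polynomial time*. Moreover, the input need not be a word: the same algorithm works over *all finite linearly ordered structures*, including trees, pictures and ordered graphs. A definable order is also necessary for synthesis with origins.

The main tool is a definability lemma. Given a family of sets and an unknown linear order, one bit per element and one bit per set suffice to define in MSO the minimum of every set. We also treat the known extensions of $\mathcal L_T$, and we obtain polynomial-time synthesis over infinite words.

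## 1 Introduction

Monadic second-order logic (MSO) and finite automata define the same languages of words. Engelfriet and Hoogeboom [EH01] extended this correspondence to functions: Courcelle's MSO-transducers and deterministic two-way transducers define the same class, the *regular functions*. Both models are implementations, in that they spell out the output. A specification only says which outputs are acceptable.

Dartois, Filiot and Lhote [DFL18] proposed a specification logic $\mathcal L_T$ based on origin semantics [Boj14, BDGP17], where each output position points to an input position. It is two-variable first-order logic with the output labels, the output order, the origin function, and all binary MSO predicates on the input. For instance, one can ask for a permutation of the input in which every $a$-position comes after one of its $R$-neighbours and before one of its $S$-neighbours, for MSO-definable relations $R$ and $S$.

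**Synthesis.** The main theorem of [DFL18] states that every $\mathcal L_T$-sentence over finite words is effectively realised by an MSO-transducer. Its proof turns the input predicates into automata and scans the input with a finite abstraction of the output. This has two costs. The transducer has non-elementary size, although specification and implementation are both made of formulas. The argument is also tied to finite words, and trees and infinite words are left as future work.

**Contribution: synthesis without automata.** We remove both limitations. The truth of a sentence depends on the output order only through the minima and maxima of certain definable sets. We show that these extrema can be recovered in MSO from a few unary predicates, whatever the sets are. The input predicates can then be copied into the transducer without being analysed.

**Results.**

- From an $\mathcal L_T$-sentence one can compute in polynomial time an MSO-transducer that realises it, with origins, on all finite ordered structures (Theorem 1).
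- A class of finite structures admits such synthesis if and only if it has an MSO-definable linear order (Corollary 2).
- On ordered inputs, $\mathcal L_T$ and MSO-transducers define the same functions, with polynomial translations both ways (Corollary 3).
- Synthesis extends to $\exists\mathcal L_T^{\mathrm{so}}$, the largest logic for which [DFL18] proves it, at an additional cost that is unavoidable (Theorem 10 and Proposition 11).
- Polynomial-time synthesis also holds over infinite words (Theorem 12).

**Related work.** Schwentick and Zeume [SZ12] decided finite satisfiability of two-variable logic with two orders. The restriction to extremal witnesses, which we also use, comes from their work and from [DFL18]. Toruńczyk and Zeume [TZ22] decided countable satisfiability with a linear order, a tree order and MSO atoms over the tree. Bednarczyk, Kojelis and Szymański [BKS26] recently closed several complexity gaps for two orders. These three papers concern satisfiability. We know of no earlier elementary bound for synthesis from $\mathcal L_T$, nor of a synthesis theorem for it beyond finite words.

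Courcelle showed that locally ordered acyclic graphs have an MSO-definable topological sort [Cou96]. Our Lemma 7 is an analogue for the more general precedence rules of antimatroids [KLS91]. Definable orientations of hypergraphs of bounded rank are studied in [Cou95, Blu10]. Our Lemma 8 concerns acyclic orientations of ordered hypergraphs of unbounded rank. Lemma 5 adapts a polynomial bound of Weis [Wei11] for two-variable logic on words.

## 2 Logics with origin over ordered structures

**Inputs and o-graphs.** An *input* is a nonempty finite relational structure $A$ whose signature contains a symbol $\le_{\mathrm{in}}$, interpreted as a linear order. Examples are words, trees in document order, and pictures ordered row by row.

An *o-graph* over $A$ consists of a word over a finite alphabet $\Gamma$, with ordered set of positions $(V,<)$, and an origin map $o:V\to A$. It is a structure with universe $A\uplus V$, where $o$ is the identity on $A$.

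**The logic $\mathcal L_T$.** Terms are built from the variables $x,y$ and the symbol $o$. The atoms are $\gamma(t)$ for $\gamma\in\Gamma$, $t\le_{\mathrm{out}}t'$, $t=t'$, and the *input predicates* $\{\xi\}(t,t')$. Here $\xi$ is an MSO formula over the input signature, with at most two free variables, both first-order. It is evaluated in $A$. An atom with an argument of the wrong sort is false.

Formulas are built with Boolean connectives and quantification of $x$ and $y$ over $A\uplus V$. On words, this is the logic of [DFL18]. Our algorithms receive a formula written as a string, together with the signature and $\Gamma$.

**MSO-transducers.** An *MSO-transducer with $k$ copies* consists of a domain sentence and of MSO formulas, without parameters, that define a subset of $A\times\{1,\dots,k\}$, its labelling by $\Gamma$, and a linear order on it. The origin of $(a,i)$ is $a$.

A transducer *realises* a sentence $\varphi$ if it is defined exactly on the inputs over which $\varphi$ has a model, and the o-graph it produces is always a model. Forgetting origins gives realisation in the origin-free sense.

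## 3 Synthesis, expressiveness and satisfiability

### 3.1 Polynomial-time synthesis

**Theorem 1.** *From an $\mathcal L_T$-sentence $\varphi$, one can compute in polynomial time an MSO-transducer that realises $\varphi$ on all finite ordered structures.*

The proof is in Section 4. The transducer has $O(|\Gamma|q^3)$ copies, where $q\ge1$ bounds the number of quantifiers outside the input predicates.

Satisfiability of MSO on words is non-elementary [Sto74]. This is consistent with the theorem, because the algorithm writes a domain sentence without testing it. The same lower bound rules out an elementary-time construction of *two-way* transducers, whose emptiness problem is elementary.

### 3.2 Consequences

The logic also makes sense on unordered inputs, and we can say exactly when it admits synthesis.

**Corollary 2.** *Let $\mathcal C$ be a class of nonempty finite structures. Every $\mathcal L_T$-sentence is realised on $\mathcal C$ by an MSO-transducer if and only if some MSO formula defines a linear order on every member of $\mathcal C$.*

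*Proof.* Given such a formula, substitute it for $\le_{\mathrm{in}}$ in the transducer of Theorem 1. Conversely, realise the sentence saying that $o$ is a bijection from $V$ to $A$. Every input element has exactly one copy in the output, so the transducer defines a linear order on $A$. ∎

**Corollary 3.** *A partial function from finite ordered structures to words is $\mathcal L_T$-definable if and only if an MSO-transducer defines it. Both translations take polynomial time.*

*Proof.* One direction is Theorem 1. For the other we follow [DFL18], keeping the formulas small. Let $T$ have $k$ copies. Let $G_0(x)$ say that $x$ is an output position, and put
$$G_{i+1}(x)=\exists y\,\big(y<_{\mathrm{out}}x\wedge o(y)=o(x)\wedge G_i(y)\big).$$
Then $G_{i-1}\wedge\neg G_i$ defines the positions of *rank* $i$ among those with the same origin.

Let $\rho_{i,c}(a)$ say that copy $c$ of $a$ is present in the output of $T$ and has rank $i$. This is a count of $k$ definable truth values, so it has an MSO formula of polynomial size. Take the conjunction of the following statements:

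- The input is in the domain of $T$, and no position satisfies $G_k$.
- For $i\le k$, an element $a$ is the origin of a position of rank $i$ if and only if $\bigvee_c\rho_{i,c}(a)$.
- If $x,y$ have ranks $i,j$, and $\rho_{i,c}(o(x))$ and $\rho_{j,d}(o(y))$ hold, then their labels and order are those that $T$ gives to $(o(x),c)$ and $(o(y),d)$.

This sentence $\varphi_T$ has polynomial size and defines exactly the o-graphs of $T$. ∎

**Corollary 4.** *Over any class of finite ordered structures, the following problems for $\mathcal L_T$ reduce in polynomial time to MSO satisfiability or its complement: satisfiability, equivalence with origins, and functionality with origins. On finite ordered trees they are decidable, and the domain of every sentence is effectively regular.*

*Proof.* The domain sentence of Theorem 1 defines the inputs over which $\varphi$ has a model. This handles satisfiability. For equivalence, test $\neg(\varphi_1\leftrightarrow\varphi_2)$. For functionality, realise $\varphi$ by $T$ and test $\varphi\wedge\neg\varphi_T$. On trees, MSO translates effectively into automata. ∎

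## 4 Proof of the synthesis theorem

We first bound the number of output positions per origin. We then show how to define a suitable order on these positions.

### 4.1 Annotations and small models

Write $\forall$ as $\neg\exists\neg$, and prefix $\varphi$ with a vacuous existential quantifier. Let $Q$ be the set of occurrences of subformulas that begin with a quantifier, outside the input predicates. Thus $\varphi\in Q$. Put $q=|Q|$.

Exchanging variable names if necessary, we write each $\psi\in Q$ as $\exists y\,\theta_\psi(x,y)$ and view it as a property of $x$. The formula $\theta_\psi$ is a Boolean combination of atoms and of members of $Q$ applied to $x$ or $y$. These members are the *children* of $\psi$.

An *annotation* of an o-graph is a map $\tau:A\uplus V\to2^Q$. As in Scott's normal form, we evaluate $\theta_\psi$ by reading a child $\chi$ at an element $e$ as $\chi\in\tau(e)$. The annotation is *correct at $e$* if
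$$\psi\in\tau(e)\iff\exists e'\ \theta_\psi(e,e')\qquad\text{for all }\psi\in Q.$$
It is *correct* if this holds at every element. By induction on subformulas, the only correct annotation is the one that records the true subformulas.

The *type* of an output position $u$ consists of $o(u)$, its label, and $\tau(u)$. For $u,v\in V$, let $\theta^-_\psi(u,v)$ be the value of $\theta_\psi(u,v)$ when the order and equality atoms between $x$ and $y$ are evaluated as if $v<u$. Define $\theta^+_\psi(u,v)$ likewise, as if $v>u$. These values depend only on the types of $u$ and $v$, and are defined even when $u=v$. Put
$$W^\pm_\psi(u)=\{v\in V:\theta^\pm_\psi(u,v)\}.$$
Let $\mathrm{loc}_\psi(u)$ mean that $\theta_\psi(u,e)$ holds for some $e\in A\cup\{u\}$. Neither $W^\pm_\psi$ nor $\mathrm{loc}_\psi$ refers to the output order.

Correctness at an output position $u$ now reads as follows: for all $\psi\in Q$,
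$$\psi\in\tau(u)\iff \mathrm{loc}_\psi(u)\ \vee\ \big(\exists v\in W^-_\psi(u):v<u\big)\ \vee\ \big(\exists v\in W^+_\psi(u):v>u\big).\tag{1}$$
Correctness at an input element depends on the output only through the set of types that occur.

**Lemma 5.** *Under the correct annotation, the output positions with a given origin and label have at most $4q^3+1$ types.*

*Proof.* List these positions in output order, and call two consecutive members of the list a *gap*. Let $g(\psi)$ be the number of gaps across which $\psi$, or some member of $Q$ inside $\psi$, changes its truth value. Let $q_\psi$ be the number of members of $Q$ inside $\psi$, including $\psi$. We prove $g(\psi)\le4q_\psi^3$ by induction. The case $\psi=\varphi$ gives the lemma.

Consider the sublist on which the children of $\psi$ have a fixed vector of truth values. On it, $\mathrm{loc}_\psi$ and $W^\pm_\psi$ are constant. By (1), the positions where $\psi$ is false form an interval of the sublist. So $\psi$ changes its value at most twice along the sublist. In particular $g(\psi)\le2$ if $\psi$ has no children.

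Otherwise let $\chi_1,\dots,\chi_m$ be the children, with $q_{\chi_1}$ largest, and put $s=\sum_{j\ge2}g(\chi_j)$. The vector of values of $\chi_2,\dots,\chi_m$ takes at most $s+1$ values along the list. Hence there are at most $2(s+1)$ nonempty sublists. A gap at which no child changes is a gap of one of them. Therefore
$$g(\psi)\le g(\chi_1)+s+4(s+1)\le 4\Big(q_{\chi_1}^3+5\sum_{j\ge2}q_{\chi_j}^3+1\Big).$$
For $a\ge b\ge0$ we have $(a+b)^3\ge a^3+7b^3$. Adding the children one at a time bounds the right-hand side by $4\big((\sum_jq_{\chi_j})^3+1\big)\le4q_\psi^3$. ∎

From now on, let $k=2|\Gamma|(4q^3+1)$.

**Lemma 6.** *Deleting output positions that are neither first nor last of their type keeps a correct annotation correct. Consequently, if $\varphi$ has a model over $A$, it has one with at most $k$ positions per origin.*

*Proof.* The set of types is unchanged, so correctness at input elements is preserved. Let $u$ be a retained position. If $W^-_\psi(u)$ contains some $v<u$, it also contains the first position of the type of $v$, which is retained and precedes $u$. The case of $W^+_\psi(u)$ is symmetric. Deletion creates no witnesses, so (1) is preserved. The bound follows from Lemma 5. ∎

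### 4.2 Greedy orders

In this subsection and the next, $V$ is any finite set with a strict linear order $\lhd$, called the *reference order*.

A *rule* is a relation $R(v,D)$ between elements and subsets of $V$ that remains true when $D$ grows. If it holds, we say that $D$ *enables* $v$. The *greedy procedure* starts with $D=\emptyset$ and repeatedly adds the $\lhd$-least element outside $D$ that $D$ enables. If it exhausts $V$, the rule is *complete*, and the order of insertion is its *greedy order*.

For example, if $E$ is an acyclic relation, the rule "$D$ contains all $E$-predecessors of $v$" is complete. Its greedy order contains $E$, and we call it the *greedy sort* of $E$.

**Lemma 7.** *There is a fixed MSO formula, with $\lhd$ and $R$ as atoms, that defines the greedy order of every complete rule $R$.*

*Proof.* It suffices to define the *prefixes*, that is, the initial segments of the greedy order. Indeed, $u$ precedes $v$ exactly when some prefix contains $u$ and omits $v$.

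For $X\subseteq V$, call $P$ *$X$-closed* if it contains every element of $X$ that it enables. Let $K(X)$ be the intersection of all $X$-closed sets. This set is MSO-definable from $X$, and $K(X)\subseteq X$. By monotonicity and induction on length,
$$\text{every prefix contained in }X\text{ is contained in }K(X).\tag{2}$$

Fix $D\subseteq V$, and write $K_b=K(D\setminus\{b\})$. We claim that $D$ is a prefix if and only if $K(D)=D$ and there are elements $b_1\rhd\dots\rhd b_t$ of $D$, with $t\ge0$, satisfying the following conditions. Here $P_0=\emptyset$ and $P_i=K_{b_i}\cup\{b_i\}$.

- **(a)** Each $b_i$ is the $\lhd$-greatest element of $D\setminus P_{i-1}$, and $P_t=D$.
- **(b)** For each $i$, the set $K_{b_i}$ enables no $v\notin D$ with $v\lhd b_i$.

This is expressible in MSO. One quantifies over the set $\{b_1,\dots,b_t\}$, whose consecutive elements are identified by $\lhd$.

Suppose that $D$ is a prefix, enumerated greedily as $v_1,\dots,v_n$. By (2), $K(D)=D$. Take for the $b_i$ those $v_j$ that are $\lhd$-greater than all of $v_{j+1},\dots,v_n$. For such a $b=v_j$, put $P=\{v_1,\dots,v_{j-1}\}$. By the greedy choice, $P$ enables no element outside $P$ that is smaller than $b$. Thus $P$ is $(D\setminus\{b\})$-closed, and (2) gives $K_b=P$. Conditions (a) and (b) follow.

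Conversely, assume the conditions. We show by induction that every $P_i$ is a prefix. Suppose that $P_{i-1}$ is one, and put $b=b_i$. Let $P$ be the longest prefix contained in $D\setminus\{b\}$, so that $P_{i-1}\subseteq P\subseteq K_b$. Let $v$ be the next greedy choice after $P$.

Since $K(D)=D\ne P$, the set $P$ is not $D$-closed. It therefore enables an element of $D\setminus P$, which is at most $b$ by (a). Hence $v\unlhd b$. By maximality of $P$, either $v=b$ or $v\notin D$, and (b) excludes the second case. So $v=b$.

All other elements of $D\setminus P$ are smaller than $b$, so $P$ enables none of them. Thus $P$ is $(D\setminus\{b\})$-closed and $K_b=P$. It follows that $P_i=P\cup\{b\}$ is a prefix. ∎

### 4.3 Encoding minima and maxima

A fixed number of unary predicates cannot describe all $|V|!$ linear orders. The next lemma shows that it can describe their minima on any given family of sets.

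Let $(S_i)_{i\in I}$ be a family of nonempty subsets of $V$. Given bits $\beta:V\to\{0,1\}$ and $\delta:I\to\{0,1\}$, define the rule
$$R_{\beta,\delta}(v,D)\iff D\text{ meets every }S_i\text{ such that }v\in S_i\text{ and }\delta(i)\ne\beta(v).$$

**Lemma 8 (One-bit lemma).** *For every linear order $<$ on $V$ there are $\beta,\delta$ such that $R_{\beta,\delta}$ is complete, and its greedy order gives every $S_i$ the same minimum as $<$ does.*

*Proof.* Let $f(i)=\min_<S_i$. The relation
$$E=\{(f(i),v):i\in I,\ v\in S_i\setminus\{f(i)\}\}$$
is contained in $<$, hence acyclic. Let $\prec$ be its greedy sort. Then $f(i)=\min_\prec S_i$ for every $i$.

Define $\beta$ by induction along $\prec$. If $v$ has no $E$-predecessor, put $\beta(v)=0$. Otherwise let $p(v)$ be its $\prec$-last $E$-predecessor, and put $\beta(v)=1-\beta(p(v))$. Finally put $\delta(i)=\beta(f(i))$.

Let $D$ be a prefix of $\prec$, and let $v\notin D$. We claim that $R_{\beta,\delta}(v,D)$ holds if and only if $D$ contains all $E$-predecessors of $v$.

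Suppose that $D$ contains them. If $v\in S_i$ and $\delta(i)\ne\beta(v)$, then $f(i)\ne v$. So $f(i)$ is a predecessor of $v$, and it lies in $D\cap S_i$.

Conversely, suppose that $R_{\beta,\delta}(v,D)$ holds and that $v$ has a predecessor. Choose $i$ with $v\in S_i$ and $f(i)=p(v)$. Then $\delta(i)\ne\beta(v)$, so $D$ meets $S_i$. Being a prefix, $D$ contains $\min_\prec S_i=p(v)$, and hence all predecessors of $v$.

By the claim, the greedy procedures for $E$ and for $R_{\beta,\delta}$ make the same choice at every step. Both produce $\prec$. ∎

Now take two families $(S_i^-)_{i\in I}$ and $(S_i^+)_{i\in I}$ of nonempty subsets of $V$, and a binary relation $F$ on $V$.

**Lemma 9.** *There is a fixed MSO formula $\mathrm{Dec}(u,v)$, using $\lhd$, $F$, membership in the two families, and bits $\beta^\pm$ on $V$ and $\delta^\pm$ on $I$, with the following property. For every linear order $<$ containing $F$, the bits can be chosen so that $\mathrm{Dec}$ defines a linear order $\prec$ containing $F$, with*
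$$\min\nolimits_\prec S_i^-=\min\nolimits_<S_i^-\quad\text{and}\quad\max\nolimits_\prec S_i^+=\max\nolimits_<S_i^+\qquad\text{for all }i\in I.$$
*The formula quantifies only over elements of $V$, elements of $I$, and subsets of $V$.*

*Proof.* Apply Lemma 8 to $(S_i^-)$ and $<$, and again to $(S_i^+)$ and the reverse of $<$. By Lemma 7, fixed formulas then define $f^-(i)=\min_<S_i^-$ and $f^+(i)=\max_<S_i^+$ from the bits. Hence the relation
$$E=F\cup\{(f^-(i),v):v\in S_i^-\setminus\{f^-(i)\}\}\cup\{(v,f^+(i)):v\in S_i^+\setminus\{f^+(i)\}\}$$
is definable. It is contained in $<$, hence acyclic. Its greedy sort has the required properties, and Lemma 7 defines it. ∎

### 4.4 Back to Theorem 1

**Certificates.** A *certificate* on $A$ consists of:

- a set $V\subseteq A\times\{1,\dots,k\}$, labelled by $\Gamma$, with origins $o(a,j)=a$;
- an annotation $\tau$ of $A\uplus V$;
- bits $\beta^\pm$ on $V$ and $\delta^\pm$ on $I=V\times Q$.

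It is encoded by a tuple $\bar P$ of $O(k(q+|\Gamma|))$ subsets of $A$. Let $\lhd$ be the lexicographic order on $V$. Let $F$ relate $(a,j)$ to $(a,j')$ whenever both are in $V$ and $j<j'$. Put
$$S^\pm_{(u,\psi)}=W^\pm_\psi(u)\cup\{u\}.$$
These sets are determined by the certificate, without any output order.

The certificate is *valid* if $\mathrm{Dec}$ defines a linear order on $V$ containing $F$, the annotation $\tau$ is correct for this order, and $\varphi\in\tau(a)$ for all $a\in A$. A valid certificate therefore describes a model of $\varphi$.

**Existence.** Suppose that $\varphi$ has a model over $A$. By Lemma 6, it has one with at most $k$ positions per origin. Name the positions of origin $a$ as $(a,1),(a,2),\dots$ in output order, so that the output order $<$ contains $F$. Take the correct annotation, and take the bits and the order $\prec$ given by Lemma 9.

In any order, $W^-_\psi(u)$ has an element before $u$ exactly when $\min S^-_{(u,\psi)}\ne u$. Likewise, $W^+_\psi(u)$ has an element after $u$ exactly when $\max S^+_{(u,\psi)}\ne u$. Thus (1) still holds for $\prec$. Correctness at input elements does not involve the order. So the certificate is valid.

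**Size.** Validity is expressed by one fixed formula, whose variables range over $A$, $V$, $Q$ and subsets of $V$. Its atoms are equality, membership, $\lhd$, $F$, the bits, the statements $\psi\in\tau(e)$, the values $\theta^\pm_\psi(u,v)$, and the values $\theta_\psi(e,e')$ where $e=e'$ or one argument is in $A$.

We translate it into a formula $\mathrm{Valid}(\bar P)$ on $A$. A quantifier over $Q$ becomes a conjunction or disjunction of $q$ formulas. A quantifier over $V$ becomes a quantifier over $A$ with $k$ cases. A set quantifier becomes $k$ set quantifiers.

Once $\psi$, the sorts and the copy numbers are fixed, each atom becomes a formula with $O(|\varphi|)$ symbols. In particular, inside $\theta_\psi$, labels and children become membership tests in $\bar P$, comparisons of output positions become constants, and input predicates are copied.

Since the original formula is fixed, the translation has $(kq)^{O(1)}|\varphi|$ symbols and takes polynomial time. We add a polynomial-size conjunct saying that $\bar P$ encodes a certificate.

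**Removing the parameters.** Using $\le_{\mathrm{in}}$, view $\bar P$ as a bit string. Lexicographic comparison of two such strings has a formula of polynomial size, and so does
$$\mathrm{Least}(\bar P)=\mathrm{Valid}(\bar P)\wedge\forall\bar P'\,\big(\mathrm{Valid}(\bar P')\to\bar P\le_{\mathrm{lex}}\bar P'\big).$$
The transducer has domain sentence $\exists\bar P\,\mathrm{Valid}(\bar P)$. It reads its positions and labels from the unique tuple satisfying $\mathrm{Least}$, and orders them by $\mathrm{Dec}$. It realises $\varphi$, which proves Theorem 1. ∎

## 5 Extensions of $\mathcal L_T$

**Set quantifiers and single-origin predicates.** A sentence of $\exists\mathcal L_T^{\mathrm{so}}$ [DFL18] has the form $\exists X_1\dots\exists X_r\,\varphi$, where the $X_j$ range over subsets of $A\uplus V$ and $\varphi$ may test membership in them. Input predicates may also use *single-origin predicates* $L(a)$. Such a predicate says that the output positions of origin $a$ spell a word of the regular language $L$. We take these languages to be given by complete deterministic automata, and write $N$ for the product of their numbers of states.

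**Theorem 10.** *Every $\exists\mathcal L_T^{\mathrm{so}}$-sentence is realised on all finite ordered structures by an MSO-transducer computable in time polynomial in the size of the specification, $2^r$ and $N$.*

*Proof.* Absorb the output parts of the $X_j$ into the alphabet $\Gamma\times\{0,1\}^r$. Treat their input parts, and the single-origin predicates, as new unary input relations. This gives an $\mathcal L_T$-sentence over expanded inputs. Let $k$ be its bound from Lemma 6.

Take a model of the original sentence, expand it in this way, and protect the first and last position of each type. The positions of a given origin then consist of at most $k$ protected positions and at most $k+1$ unprotected stretches. Shorten each stretch to fewer than $N$ letters by deleting loops of the product automaton. The single-origin predicates keep their values, and Lemma 6 preserves correctness. At most $(k+1)N$ positions per origin remain.

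Use certificates with this many copies. Add to them the new unary relations and, for each $a$, the run of the product automaton on the labels of the present copies of $a$, read in numerical order. Validity also checks these runs and their agreement with the guessed single-origin predicates. These checks have polynomial size.

The decoded order contains $F$, so the runs read the actual single-origin words. Section 4.4 now applies, and we finally project the labels onto $\Gamma$. ∎

**Proposition 11.** *A sentence with $r$ set quantifiers and size $O(r^2)$ can require $2^r$ copies. Single-origin predicates alone can require $N-1$ copies.*

*Proof.* Consider a one-element input, on which the output length is at most the number of copies. Read membership in $X_1,\dots,X_r$ as a binary number. Require an output position numbered $0$ and, for every output position numbered $m<2^r-1$, one numbered $m+1$. The shortest model has $2^r$ output positions.

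For the second claim, take pairwise coprime $n_1,\dots,n_s$. Using an automaton with $n_j$ states, require the output length to be $-1$ modulo $n_j$ for each $j$. The shortest model has $N-1$ output positions. ∎

**Infinite words.** Now let inputs be $\omega$-words, and let outputs be finite words or $\omega$-words. MSO-transducers are defined as before, with an output order of type at most $\omega$; compare [AFT12]. Call an o-graph *finitary* if every input position is the origin of finitely many output positions.

**Theorem 12.** *Let $\varphi$ be an $\mathcal L_T$-sentence over $\omega$-words.*

1. *If models are required to be finitary, one can compute in polynomial time an MSO-transducer realising $\varphi$ with origins.*
2. *If all o-graphs are allowed, one can compute in polynomial time an MSO-transducer realising the origin-free relation defined by $\varphi$.*

The proof is in the appendix. Origins cannot be kept in the second statement. Transducers produce only finitary o-graphs, whereas a sentence can demand an infinite output with a single origin.

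## 6 Summary and discussion

Specifications in $\mathcal L_T$ can be compiled into MSO-transducers in polynomial time. On finite inputs, a definable linear order is the only requirement, and it is necessary. We have not optimised the degree of the polynomial.

Synthesis with origins extends to $\omega$-words, but not to labelled infinite binary trees. Realising "there is exactly one output position, and its origin is labelled $a$" there would give an MSO-definable choice function, which does not exist [GS83].

We do not know whether the domain of an $\mathcal L_T$-sentence is MSO-definable on *unordered* finite structures, since our decoding uses the reference order. We have also not addressed the question of [DFL18] about realisability by one-way deterministic transducers.

## A Infinite words: proofs

### A.1 Choosing a certificate

On an $\omega$-word, a lexicographically least certificate need not exist. We use MSO uniformisation instead [Sie75]. The following is the compositional argument (see [LS98]), with attention to formula size.

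**Lemma 13.** *From an MSO formula $\Phi(\bar P)$ over $\omega$-words, one can compute in polynomial time a formula that selects exactly one solution of $\Phi$ on every word on which there is one.*

*Proof.* Rewrite $\Phi$ with set variables only. As atoms, use $X=\emptyset$, $X\subseteq Y$, "some element of $X$ precedes some element of $Y$", and "all elements of $X$ carry the letter $\sigma$". Let $h$ be its quantifier rank.

Write $\equiv$ for agreement on all formulas of rank at most $h$, between words labelled with $\bar P$. By the composition theorem [She75], $\equiv$ has finite index and is compatible with finite and infinite concatenation.

Equivalence of two labelled factors, on intervals $J$ and $J'$, has a formula of polynomial size. It describes the $h$-round Ehrenfeucht–Fraïssé game, with each round written as
$$\forall Z\,\forall Z'\,\exists X\subseteq J\ \exists X'\subseteq J'\ \big[(Z'=\emptyset\to X=Z\cap J)\wedge(Z'\ne\emptyset\to X'=Z\cap J')\wedge\text{next round}\big].$$
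After the last round, it compares the polynomially many atoms on the two sides.

A *seed* consists of positions $i<j$ and a labelling of $[0,j)$. It is *good* if this labelling extends to a solution of $\Phi$ in which $[j,\infty)$ splits into nonempty finite factors, all equivalent to the factor on $[i,j)$. If $\Phi$ has a solution, Ramsey's theorem gives a good seed. Choose the least one, comparing $j$, then $i$, then the labelling.

Call a nonempty finite interval *suitable* if some labelling makes it equivalent to the seed's factor on $[i,j)$. Call $p$ *extendable* if $[p,\infty)$ splits into suitable intervals. Put $p_0=j$, which is extendable. Let $p_{n+1}$ be the least extendable $p>p_n$ such that $[p_n,p)$ is suitable.

Label $[0,j)$ by the seed, and label each $[p_n,p_{n+1})$ by the lexicographically least witness of its suitability. By composition, the result is a solution.

The set $\{p_n\}$ is the orbit of $p_0$ under a definable function. Thus the whole selection is a fixed MSO scheme, with a bounded number of tuple quantifiers and of occurrences of $\Phi$, $\equiv$ and lexicographic comparison. Its size is polynomial. ∎

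### A.2 Proof of Theorem 12(1)

The proof of Lemma 5 applies to any output of order type at most $\omega$. The proof of Lemma 6 applies to finitary o-graphs, where each type occurs finitely often. So we may start from a model with $V\subseteq\mathbb N\times\{1,\dots,k\}$ whose order $<$ contains $F$. We cut it into definable finite blocks.

Let $V_n$ be the finite set of positions with origin below $n$. Starting from $n_0=0$ and $D_0=\emptyset$, choose $n_0<n_1<\cdots$ and finite prefixes $D_j$ of $(V,<)$ such that
$$V_{n_j}\subseteq D_j\subseteq V_{n_{j+1}}.$$
Add the sets $\{n_j:j\ge0\}$ and $Z=\bigcup_j(D_j\setminus V_{n_j})$ to the certificate. Since $D_j=V_{n_j}\cup(Z\cap V_{n_{j+1}})$, the *blocks* $D_{j+1}\setminus D_j$ and their order are definable. They are consecutive finite intervals of $<$, and they cover $V$.

Replace each $S_i^-$ by its intersection with the first block it meets. Replace each finite $S_i^+$ by its intersection with the last block it meets, and discard the infinite $S_i^+$. These operations are MSO-definable.

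Apply Lemma 9 inside each block, to the sets lying in it and the restriction of $F$. Its proof does not need the two families to have the same index set. Each element and each remaining set belongs to just one block, so the bits combine into global assignments.

Concatenate the decoded orders of the blocks. The result contains $F$ and has order type at most $\omega$. It preserves the minimum of every original $S_i^-$ and the maximum of every finite $S_i^+$. An infinite $W^+_\psi(u)$ has an element after $u$ in both orders. Hence both existential statements in (1) keep their truth values.

Define validity as in Section 4.4, using this decoding, and require also that every position have finitely many predecessors. Valid certificates describe finitary models, and one exists whenever there is such a model. The size estimate is unchanged. Lemma 13 selects a certificate, which gives the transducer. ∎

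### A.3 Proof of Theorem 12(2)

We represent a type that occurs infinitely often by a marked position. A *summary* is a finitary o-graph with an annotation $\tau$ and a set $M\subseteq V$ such that:

- **(i)** $\tau$ is correct and contains $\varphi$ at every input position.
- **(ii)** Equivalence (1) holds at every output position, with the extra disjunct "$W^+_\psi(u)$ meets $M$".
- **(iii)** For $u\in M$ and every $\psi$, if $W^-_\psi(u)$ is nonempty, then it has an element before $u$.
- **(iv)** For $u\in M$ and every $\psi$, if $W^+_\psi(u)$ has an element after $u$, then it is infinite or meets $M$.

**From models to summaries.** Keep the first position of every type, and the last position of every type that occurs finitely often. For every other type, keep and mark one position $u$. Choose it after the first element of every nonempty $W^-_\psi(u)$, and after all elements of every finite $W^+_\psi(u)$. This is possible because these sets depend only on the type.

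By Lemma 5, at most $k$ positions per origin remain. Conditions (i) and (ii) follow as in Lemma 6, since a type that occurs infinitely often occurs after every position. Condition (iii) holds by the choice of $u$. In (iv), the original set $W^+_\psi(u)$ must have been infinite. It therefore contained a type occurring infinitely often, or infinitely many types. In the first case it now meets $M$, and in the second it is still infinite.

**From summaries to models.** Insert infinitely many *clones* of each marked position, that is, positions of the same type. They may be placed anywhere after it, provided that the order type remains at most $\omega$. We check that the annotation is then correct.

The set of types is unchanged, which settles the input positions. At an original output position $u$, a clone is an earlier witness only if its original is one too. Some clone is a later witness exactly when $W^+_\psi(u)$ meets $M$. So (ii) gives (1).

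Now let $u'$ be a clone of $u$. By (iii), both have an earlier witness or neither has. If $W^+_\psi(u)$ is infinite or meets $M$, both have a later witness. Otherwise, by (iv), neither has. Hence (1) holds at $u'$ as well.

**The transducer.** Conditions (i)–(iv) depend on the order only through the two existential statements in (1), which the reordering of Section A.2 preserves. Add $M$ to the certificate, and check (i)–(iv) in place of correctness. This gives, in polynomial time, a transducer that produces a summary exactly when $\varphi$ has a model.

It remains to print the clones, which takes at most $(k+1)|\Gamma|$ further copies. If the summary is infinite, insert after each position $v$ one letter $\gamma$ for each $\gamma$ that labels a marked position at or before $v$. If it is finite and has marked positions, append $w^\omega$, where $w$ lists their labels, producing one copy of $w$ per input position.

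Every inserted $\gamma$ follows some marked $\gamma$, and every marked $\gamma$ is followed by infinitely many inserted ones. By dovetailing, assign each inserted letter to an earlier marked position with the same label, so that each marked position receives infinitely many. Read as clones, the inserted letters show that the printed word is the output of a model of $\varphi$. ∎
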